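\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bW}{\overline W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf The Brownian Web from Two-Path Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontes, Isopi, Newman and Ravishankar characterized the Brownian web as a
random compact set of paths, gave criteria for convergence to it, and
deduced that it is the scaling limit of coalescing random walks. We give
short proofs of all three theorems. Uniqueness and convergence both follow
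from one test for a path to belong to the web, and the only estimate on
coalescence that we need is the reflection principle for two paths. No dual
web, correlation inequality or three-particle computation is used.
\end{abstract}

\section*{Introduction}

Attach an independent fair sign $\Delta_{i,j}=\pm1$ to each point $(i,j)$ of
$\Z^2$ with $i+j$ even, and draw the segment from $(i,j)$ to
$(i+\Delta_{i,j},j+1)$. Following the segments upward from any point gives
the graph of a simple random walk, and two such walks merge when they meet.
Now shrink space by a factor $\delta$ and time by $\delta^2$. Donsker's
theorem gives the limit of one walk and, with little extra work, of finitely
many. For the set of all walks there is a further difficulty. Exceptional
walks, whose starting points depend on the signs, might produce limit paths
that cannot be approximated from deterministic starting points.

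Fontes, Isopi, Newman and Ravishankar showed that this does not happen. Their
results were announced with sketches of proof in \cite{FINR02} and developed
in \cite{FINR04}. They fall into two groups:
\begin{itemize}
\item[(1)] the limit, called the Brownian web, exists and is determined by
its finite-dimensional distributions and the mean of a counting variable
(Theorem~\ref{char} below);
\item[(2)] there are general conditions for convergence to it
(Theorem~\ref{conv}), which hold for coalescing walks in discrete and in
continuous time (Theorem~\ref{walks}).
\end{itemize}
We prove these theorems in full, using two observations. The first concerns
the skeleton, a countable dense family of coalescing Brownian paths. A path
that never crosses the skeleton, and sits on it at rational times, belongs to
its closure (Lemma~\ref{test}). This test settles both uniqueness and the
identification of limits. The second concerns the number $M$ of survivors
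among coalescing walks started on an interval. We have
\[
\P(M\ge3)\ \le\ \E(M-1)-\P(M\ge2).
\]
Both terms on the right involve only pairs of walks: $M-1$ counts the
neighbouring pairs that are still apart, and $M\ge2$ says that the two extreme
walks are still apart. Their leading orders cancel. What remains is cubic in
the length of the interval (Lemma~\ref{three}), which is more than the
convergence criterion requires.

The construction from a skeleton goes back to Arratia \cite{A} and T\'oth and
Werner \cite{TW}. The path space, and the plan of proving tightness and then
excluding extra paths, are those of \cite{FINR02}. The shortest earlier
treatment we know is the survey of Schertzer, Sun and Swart \cite{SSS}. There,
extra paths are excluded for the walks either by the FKG inequality or by the
dual walks and the wedge characterization of Sun and Swart \cite{SS}. Other
routes use a Lyapunov function for three paths \cite{CSST}, or a density bound
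and the Markov property of the limit \cite{NRS}. The mean of the counting
variable was obtained in \cite{FINR02} from the convergence theorem and
asymptotics of Bramson and Griffeath, and the corresponding density is
computed in \cite{SSS} from the dual web. None of these tools is needed here.
Nor do we transfer the convergence conditions to the limit or compare counting
variables there, as is done in \cite[Section~5]{FINR04}.

Several of our steps are borrowed. Lemma~\ref{fence} is the known tightness
argument for non-crossing paths \cite[Appendix~B]{FINR04},
\cite[Section~2.2]{SSS}. Lemma~\ref{trap} is the trapping argument of
\cite{FINR02}, applied at random points determined by the past, in the spirit
of \cite{NRS}. Lemma~\ref{test} is a converse of
\cite[Proposition~4.2]{FINR04}, and points with a unique continuation are also
central to the theory of Freeman and Swart \cite{FS}. Summing over
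neighbouring pairs is a standard way to bound a mean number of survivors. Our
contribution is the reduction of both uniqueness and convergence to
Lemma~\ref{test}, together with the subtraction above, which we have not seen
used for this purpose.

\section{Brownian Web: Construction and Characterization}

A \emph{path} $f$ consists of a starting time $\sigma_f\in[-\infty,\infty]$
and a continuous function $f:\R\to[-\infty,\infty]$ that is constant on
$\{t\le\sigma_f\}$. It \emph{passes through} $(x,t)$ if $\sigma_f\le t$ and
$f(t)=x$. Let $\Pi$ be the set of paths, with the metric
\[
d(f,g)=|\tanh\sigma_f-\tanh\sigma_g|\ \vee\
\sup_{t\in\R}\frac{|\tanh f(t)-\tanh g(t)|}{1+|t|},
\]
and let $\cH$ be the set of nonempty compact subsets of $\Pi$, with the
Hausdorff metric. These are the complete separable spaces of \cite{FINR02},
each path being extended backward by its initial value. Convergence in $\Pi$
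means convergence of $\sigma_f$ and locally uniform convergence of $\tanh f$.
By the Arzel\`a--Ascoli theorem, $K\subset\Pi$ is relatively compact if and
only if, for every $T$,
\[
w(K;T,h)=\sup\{|\tanh f(t')-\tanh f(t)|:
f\in K,\ t,t'\in[-T,T],\ |t'-t|\le h\}
\]
tends to $0$ with $h$.

Two paths $f,g$ \emph{cross} if $f(s)<g(s)$ and $f(t)>g(t)$ for some
$s,t\ge\sigma_f\vee\sigma_g$. By continuity, $s$ and $t$ can then be taken
strictly larger than both starting times. Hence limits of non-crossing pairs
do not cross.

For $K\subset\Pi$, $s\in\R$, $t>0$ and $a\le b$, let $\eta_K(s,t;a,b)$ be the
number of distinct real values $f(s+t)$, as $f$ ranges over the paths of $K$
that pass through $[a,b]\times\{s\}$. This is a Borel function on $\cH$,
because $\{\eta\ge k\}$ is a countable union of closed sets.

\begin{theorem}\label{char}
Exactly one probability law on $\cH$ has the following two properties, where
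$X$ denotes a random set with that law.
\begin{itemize}
\item[(i)] For deterministic $z_1,\dots,z_k\in\R^2$, almost surely $X$ has
exactly one path starting from each $z_i$, and these paths are distributed as
coalescing standard Brownian motions.
\item[(ii)] For all $s\in\R$, $t>0$ and $a\le b$,
\[
\E\,\eta_X(s,t;a,b)=1+\frac{b-a}{\sqrt{\pi t}} .
\]
\end{itemize}
\end{theorem}

This law is the \emph{Brownian web}. To construct it, enumerate a countable
dense set $\cD\subset\R^2$ and start independent Brownian motions
$B_1,B_2,\dots$ from its points. Let the $j$th path follow $B_j$ until it
meets one of the paths already built, and follow that path afterwards. Write
$\gamma_z$ for the resulting path from $z$. The \emph{skeleton} is
$W=\{\gamma_z:z\in\cD\}$, and $\bW$ is its closure.

We use the basic properties of coalescing Brownian motions (see \cite{A} or
\cite[Section~2.2]{SSS}). Two paths agree from the moment they meet. The law
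does not depend on the enumeration, so every subfamily is again a system of
coalescing Brownian motions. Given the paths up to a fixed time, those already
started continue as coalescing Brownian motions from their current positions.
By the reflection principle, two paths at distance $x$ are still apart $t$
time units later with probability $p(x,t)=\P(|B(2t)|<x)$, where $B$ is a
standard Brownian motion from $0$. Thus
\begin{equation}\label{p}
p(x,t)\le\frac{x}{\sqrt{\pi t}},\qquad
\lim_{x\downarrow0}\frac{p(x,t)}{x}=\frac1{\sqrt{\pi t}} .
\end{equation}

Let $W(s)$ be the countable set of positions at time $s$ of the skeleton paths
started by then. For fixed $s$ it is almost surely dense in $\R$, even if only
paths started strictly before $s$ are used. Indeed, $\gamma_z(s)\to x$ in
probability as $z\to(x,s)$ from earlier times.

\begin{lemma}\label{fence}
The set $\bW$ is almost surely compact. Moreover, let $X_n$ be $\cH$-valued
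random variables with non-crossing paths. Suppose they contain paths
$\theta_n^z$, $z\in\cD$, whose finite subfamilies converge in distribution to
those of $(\gamma_z)$. Then $(X_n)$ is tight.
\end{lemma}

\begin{proof}
We first show that, for all $\eps,T>0$,
\begin{equation}\label{mod}
\lim_{h\to0}\limsup_{n\to\infty}\P\big(w(X_n;T,h)>\eps\big)=0 .
\end{equation}
Choose $r>0$ and finitely many intervals $J_i=(x_i-2r,x_i+2r)$ so that
$[y,y']$ contains one of them whenever $\tanh y'-\tanh y>\eps$. Let $h<1$. For
each $i$ and each $s\in h\Z\cap[-T-1,T]$, pick a point $z\in\cD$ in
$(x_i-r,x_i+r)\times(s-h,s)$. Call a path a \emph{fence} for $(i,s)$ if it
starts before $s$ and stays in $J_i$ during $[s,s+2h]$. The path $\gamma_z$
fails to be a fence with probability at most
$\P(\max_{[0,3h]}|B|\ge r)=o(h)$. Being a fence is an open condition, so the
same bound holds for $\theta^z_n$ in the upper limit $n\to\infty$. There are
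$O(1/h)$ pairs $(i,s)$. If all of them have fences in $X_n$, then
$w(X_n;T,h)\le\eps$: a path violating this bound would traverse some $J_i$
during some $[s,s+2h]$, and so cross a fence. This proves \eqref{mod}.

The argument did not use compactness of $X_n$. It therefore applies to
$X_n=W$, and shows that $\bW$ is almost surely compact.

For tightness, let $\alpha>0$ and choose $h_k>0$ with
$\P(w(X_n;k,h_k)>1/k)\le\alpha2^{-k}$ for all $n$ and all $k\ge1$. This is
possible by \eqref{mod} for large $n$, and by compactness of $X_n$ for the
finitely many others. The paths obeying all these bounds form a compact set
$C$. Then $\{K\in\cH:K\subset C\}$ is compact and contains $X_n$ with
probability at least $1-\alpha$.
\end{proof}

In particular $\bW$ is an $\cH$-valued random variable, being the limit of the
sets formed by the first $m$ skeleton paths. Its paths do not cross. Taking a
limit point of $\gamma_z$ as $z\to(x,t)$, we also see that
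\begin{equation}\label{every}
\text{$\bW$ has a path starting at each }
(x,t)\in[-\infty,\infty]\times(-\infty,\infty].
\end{equation}
For $t=\infty$ this means the constant path $x$ with starting time $\infty$.

\begin{lemma}\label{trap}
Fix $s\in\R$. Almost surely, for every $x\in W(s)\cup\{\pm\infty\}$, all paths
that pass through $(x,s)$ and cross no skeleton path agree after time $s$.
\end{lemma}

\begin{proof}
By countability and continuity, it suffices to prove agreement at one fixed
time $s+t$, for $x=\gamma_z(s)$ with $z$ fixed and for $x=\pm\infty$.

In the first case, take the first skeleton paths in the enumeration that pass
through $(x-r,x)\times\{s\}$ and through $(x,x+r)\times\{s\}$. This choice
depends only on the skeleton up to time $s$. By \eqref{p}, the two have met by
time $s+t$ with probability at least $1-2r/\sqrt{\pi t}$. The paths in
question lie between them, and so agree at time $s+t$ on that event. Let
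$r\to0$.

If $x=+\infty$, the paths in question lie to the right of every skeleton path
started before $s$. Choose $z_k=(x_k,s_k)\in\cD$ with $x_k\to\infty$ and
$s_k\in(s-1,s)$. Then $\sup_k\gamma_{z_k}(s+t)=\infty$ almost surely, so all
these paths equal $+\infty$ at time $s+t$. The case $x=-\infty$ is symmetric.
\end{proof}

\begin{lemma}\label{test}
Almost surely, $\bW$ contains every path $f$ that crosses no skeleton path and
satisfies
\begin{equation}\label{on}
f(u)\in W(u)\cup\{\pm\infty\}\quad\text{for all rational }u>\sigma_f .
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma_f=\infty$, use \eqref{every}. Otherwise, for rational $u>\sigma_f$,
take a path $g_u\in\bW$ starting at $(f(u),u)$. By Lemma~\ref{trap}, $g_u=f$
after time $u$. Hence $g_u\to f$ as $u\downarrow\sigma_f$, and $\bW$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
\emph{$\bW$ satisfies (i).} Build a skeleton $W'$ on
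$\cD\cup\{z_1,\dots,z_k\}$, and let $W$ be its subfamily indexed by $\cD$. By
\eqref{every}, $\bW$ has a path starting at $z_i$. No such path crosses a path
of $W'$, so by Lemma~\ref{trap}, applied to $W'$, it equals $\gamma_{z_i}$.

\emph{$\bW$ satisfies (ii).} Suppose coalescing paths occupy
$x_0\le\dots\le x_N$ at time $s$. Since their order is preserved, the number
of their positions at time $s+t$ is
\begin{equation}\label{count}
M=1+\sum_{j=1}^N\one\{\text{paths $j-1$ and $j$ are apart at time $s+t$}\}.
\end{equation}
For Brownian paths, its conditional mean given the past is
$1+\sum_jp(x_j-x_{j-1},t)$. If the paths start from $N+1$ equally spaced
points of $[a,b]\times\{s\}$, including the endpoints, then \eqref{p} gives
\begin{equation}\label{lower}
\E M=1+Np\Big(\frac{b-a}N,t\Big)\longrightarrow1+\frac{b-a}{\sqrt{\pi t}}
\qquad(N\to\infty).
\end{equation}
Together with (i), this is the lower bound in (ii).

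For the upper bound, apply \eqref{count} to those of the first $m$ skeleton
paths that pass through $[a,b]\times\{s\}$. By \eqref{p} and monotone
convergence,
\[
\E\,\eta_W(s,t;a,b)\le1+\frac{b-a}{\sqrt{\pi t}} .
\]
Now take finitely many paths of $\bW$ through $[a,b]\times\{s\}$ with distinct
real values at time $s+t$, and fix $r>0$. For all small $h>0$, they lie in
$(a-r,b+r)$ at time $s+h$. So do sufficiently close skeleton paths, which
start before $s+h$ and are also distinct at time $s+t$. Therefore
\[
\eta_{\bW}(s,t;a,b)\le
\liminf_{n\to\infty}\eta_W\big(s+\tfrac1n,\,t-\tfrac1n;\,a-r,\,b+r\big).
\]
Apply Fatou's lemma and let $r\to0$.

\emph{Uniqueness.} Let $X$ satisfy (i) and (ii). Its paths from $\cD=\Q^2$
form a skeleton $W$, and $\bW\subset X$. We show that $X=\bW$ almost surely,
which determines the law of $X$.

Fix rationals $s<u$ and $a<b$. The values $\gamma_{(x,s)}(u)$, for
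$x\in[a,b]\cap\Q$, are among those counted by $\eta_X(s,u-s;a,b)$. By
\eqref{lower} and (ii), their expected number is at least the finite mean of
this count. So they are all of the values counted. Thus, almost surely, for
all such rationals and all $f\in X$,
\begin{equation}\label{star}
\begin{gathered}
\text{if $f$ passes through $[a,b]\times\{s\}$ and $f(u)\in\R$, then}\\
f(u)=\gamma_{(x,s)}(u)\ \text{ for some }x\in[a,b]\cap\Q .
\end{gathered}
\end{equation}
If $f(u)$ is finite and $u>\sigma_f$, then $f(s)$ is finite for some rational
$s\in(\sigma_f,u)$. Hence \eqref{star} implies \eqref{on}.

Suppose $f\in X$ crossed some $\gamma\in W$, say from left to right. By the
intermediate value theorem and continuity, there would be rationals $s<u$,
later than both starting times, with $-\infty<f(s)<\gamma(s)$ and
$\gamma(u)<f(u)<\infty$. Choose rationals $a<f(s)<b<\gamma(s)$. Then
\eqref{star} produces a skeleton path that crosses $\gamma$, which is
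impossible. Lemma~\ref{test} now gives $X\subset\bW$.
\end{proof}

\begin{remark}
The set $\cD$ was arbitrary in the existence proof. By uniqueness, $\bW$ is
therefore a Brownian web for every choice of $\cD$.
\end{remark}

\section{Convergence to the Brownian Web}

Let $X_\delta$, $0<\delta\le1$, be $\cH$-valued random variables. We use two
of the conditions of \cite{FINR02} and keep their names.
\begin{itemize}
\item[$(I_1)$] For some countable dense $\cD\subset\R^2$ there are random paths
$\theta_\delta^z\in X_\delta$, $z\in\cD$, such that every finite subfamily
converges in distribution, as $\delta\to0$, to coalescing standard Brownian
motions from the corresponding points.
\item[$(B_2)$] For each $s\in\R$ and $t>0$,
\[
\lim_{\eps\downarrow0}\ \frac1\eps\,\limsup_{\delta\to0}\ \sup_{a\in\R}\
\P\big(\eta_{X_\delta}(s,t;a,a+\eps)\ge3\big)=0 .
\]
\end{itemize}

\begin{theorem}\label{conv}
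If the paths of each $X_\delta$ do not cross, and $(I_1)$ and $(B_2)$ hold,
then $X_\delta$ converges in distribution to the Brownian web as $\delta\to0$.
\end{theorem}

Coalescing paths do not cross, so this contains the convergence theorem of
\cite{FINR02}, which has two further hypotheses, $(T_1)$ and $(B_1)$. It is
known that these can be dropped; see \cite{FINR04} for the first and, for
example, \cite{CLPZ} for the second.

\begin{proof}
By Lemma~\ref{fence} and Prokhorov's theorem, every sequence $\delta\to0$ has
a subsequence along which $(X_\delta,(\theta_\delta^z)_{z\in\cD})$ converges
in distribution in $\cH\times\Pi^{\cD}$. By Skorokhod's representation we may
assume that the convergence is almost sure. In the limit
$(X,(\gamma_z)_{z\in\cD})$, the paths $\gamma_z$ form a skeleton $W$, we have
$\bW\subset X$, and the paths of $X$ do not cross. By Lemma~\ref{test}, it
remains to check \eqref{on} for all $f\in X$.

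Fix rationals $s<u$ and an integer $L\ge1$. Let $A$ be the event that some
$f\in X$ has
\[
\sigma_f<s,\qquad |f(s)|<L,\qquad f(u)\notin W(u).
\]
If \eqref{on} fails for a path of $X$, then by continuity one of these
countably many events occurs. So it suffices to show that $A$ is null.

Let $r>0$. On $A$, we have $f(s)\in(jr,jr+2r)$ for some integer $j$ with
$|j|\le L/r+1$. Almost surely there are skeleton paths $\gamma,\gamma'$,
started before $s$, with
\[
jr<\gamma(s)<f(s)<\gamma'(s)<jr+2r .
\]
Since $f$ crosses neither and $f(u)\notin W(u)$, we also have
$\gamma(u)<f(u)<\gamma'(u)$. All these inequalities are strict, so they hold
for paths of $X_\delta$ approximating $\gamma$, $f$ and $\gamma'$. Thus
$\eta_{X_\delta}(s,u-s;jr,jr+2r)\ge3$ for all small $\delta$ in the
subsequence. By Fatou's lemma,
\[
\P(A)\le\Big(\frac{2L}r+3\Big)\limsup_{\delta\to0}\ \sup_{a\in\R}\
\P\big(\eta_{X_\delta}(s,u-s;a,a+2r)\ge3\big),
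\]
and the right side tends to $0$ with $r$ by $(B_2)$.
\end{proof}

\begin{remark}\label{dense}
The approximating paths may be taken from any dense subset of $X_\delta$. It
is therefore enough to verify $(B_2)$ for such a subset.
\end{remark}

We turn to the random walks, with the conventions of \cite{FINR02}. In
discrete time the paths are the polygonal lines of the Introduction, one from
each even lattice point.

In continuous time, each site $i\in\Z$ has an independent rate one Poisson
clock. At each ring, the walkers at $i$ jump together to a neighbour $i'$
chosen by a fair coin. For a ring at time $T$, draw an edge from $(i,T)$ to
$(i',T')$, where $T'$ is the first ring at $i'$ after $T$. The path from
$(i,s)\in\Z\times\R$ is constant until the first ring at $i$ strictly after
$s$, and then follows the edges. If $s$ is itself a ring time at $i$, we also
include the path that follows the edge from $(i,s)$ at once. Each path stays
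within distance $1$ of the corresponding jumping walker.

In both models, paths that meet after their starting times agree from then on,
so no two paths cross. In continuous time this is because distinct edges meet
only at ring points: between two adjacent sites, edges of the same direction
are ordered, and edges of opposite directions occupy time intervals with
disjoint interiors. Also, only finitely many edges meet any bounded region.
Slopes are therefore locally bounded, and the set of paths is relatively
compact.

Rescale space by $\delta$ and time by $\delta^2$, and take the closure in
$\Pi$. Call the result $Y^{(\delta)}$ in discrete time and
$\widetilde Y^{(\delta)}$ in continuous time. The boundary paths
$f\equiv\pm\infty$ of \cite{FINR02} may be included, since they cross nothing
and are not counted by $\eta$.

\begin{theorem}\label{walks}
As $\delta\to0$, both $Y^{(\delta)}$ and $\widetilde Y^{(\delta)}$ converge in
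distribution to the Brownian web.
\end{theorem}

The proof needs one estimate for the unscaled walkers. Consecutive sites are
two units apart in discrete time, and one unit apart in continuous time.

\begin{lemma}\label{three}
In either model, start walkers simultaneously from $N+1$ consecutive sites.
Let $M$ be the number of sites they occupy $n$ time units later, where $n$ is
a positive integer. Then $\P(M\ge3)\le6N^3n^{-3/2}$.
\end{lemma}

\begin{proof}
Let $p_k$ be the probability that two walkers started $k$ sites apart have not
met after time $n$. By \eqref{count}, $\E(M-1)=Np_1$. Since order is
preserved, $\P(M\ge2)=p_N$. As $\one\{M\ge3\}\le M-1-\one\{M\ge2\}$, we get
\[
\P(M\ge3)\le Np_1-p_N .
\]

Until two walkers meet, their distance, counted in sites, moves as a symmetric
walk $R$. In discrete time its steps are $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. In continuous time it is the simple walk of rate
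two. Put $q_j=\P(R_n=j\mid R_0=0)$. The reflection principle gives
$p_k=\sum_{-k<j\le k}q_j$.

The characteristic function $\varphi(\xi)$ of $(q_j)$ is $\cos^{2n}(\xi/2)$ or
$\exp(-4n\sin^2(\xi/2))$. In both cases
$0\le\varphi(\xi)\le e^{-n\xi^2/\pi^2}$ on $[-\pi,\pi]$. Hence
\[
0\le q_0-q_j=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\xi)(1-\cos j\xi)\,d\xi
\le\frac{j^2}{4\pi}\int_\R\xi^2e^{-n\xi^2/\pi^2}\,d\xi\le\frac{3j^2}{n^{3/2}} .
\]
In particular $p_1\le2q_0$, and so
\[
Np_1-p_N\le\sum_{-N<j\le N}(q_0-q_j)\le6N^3n^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walks}]
We check the two conditions of Theorem~\ref{conv}.

\emph{Condition $(B_2)$.} By Remark~\ref{dense}, only the walk paths need be
counted. Put $N=\lfloor\eps/\delta\rfloor+2$ and
$n=\lfloor t/(2\delta^2)\rfloor$, with $\delta$ so small that $n\ge1$. Let
$s'=\lceil s/\delta^2\rceil$ in discrete time and $s'=s/\delta^2$ in
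continuous time. Consider the rescaled paths through
$[a,a+\eps]\times\{s\}$. At the unscaled time $s'$, their walkers all lie in a
deterministic set of $N+1$ consecutive sites. By Lemma~\ref{three}, they
occupy at most two sites at time $s'+n$, except with probability at most
$6N^3n^{-3/2}$.

In discrete time, walkers at the same site have the same path from then on,
and $s'+n\le(s+t)/\delta^2$. In continuous time, their paths agree from the
next ring at that site. Except with probability at most $(N+1)e^{-n}$, each of
the occupied sites rings by time $s'+2n\le(s+t)/\delta^2$. So in both models
\[
\P\big(\eta(s,t;a,a+\eps)\ge3\big)\le6N^3n^{-3/2}+(N+1)e^{-n}.
\]
The right side does not depend on $a$, and tends to $6\eps^3(2/t)^{3/2}$ as
$\delta\to0$. This gives $(B_2)$.

\emph{Condition $(I_1)$.} This is classical \cite{A}; we include the argument.
Let $\theta_\delta^z$ be the path from an admissible starting point nearest to
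$z\in\Q^2$. It is within $\delta$ of its rescaled walker, so it suffices to
treat the walkers. Finitely many of them can be built from independent walks
$Z_1,\dots,Z_m$ by the rule used for the skeleton. By the theorems of Donsker
and Skorokhod, we may assume that the rescaled $Z_j$ converge almost surely,
locally uniformly, to independent Brownian motions $B_j$. Let
$\gamma_1,\dots,\gamma_m$ be the coalescing paths built from the $B_j$.

Suppose the first $j-1$ coalescing walks converge to
$\gamma_1,\dots,\gamma_{j-1}$. For $k<j$, the paths $B_j$ and $\gamma_k$ are
independent Brownian motions with different starting points. Almost surely,
their first meeting time $\tau_k$ is finite and later than both starting
times, and their difference takes both signs immediately after $\tau_k$. The
walks cannot change order without meeting. Hence the rescaled first meeting
time of $Z_j$ with the $k$th coalescing walk converges to $\tau_k$.

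It follows that the $j$th coalescing walk leaves $Z_j$ at a rescaled time
tending to $\tau=\min_{k<j}\tau_k$. For small $\delta$, it then follows a walk
whose index $k$ satisfies $\tau_k=\tau$. Every such $\gamma_k$ agrees with
$\gamma_j$ from time $\tau$ on. So the $j$th coalescing walk converges to
$\gamma_j$, and $(I_1)$ follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R.~Arratia, \emph{Coalescing Brownian motions on the line},
Ph.D.\ thesis, University of Wisconsin, Madison, 1979.

\bibitem{CLPZ} G.~Chen, X.~Li, E.~B.~Procaccia and Y.~Zong, A Brownian web
invariance principle: localized disturbance flows and Hastings--Levitov(0),
arXiv:2611.22175 (2026).

\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C.~Tran, Collision times
of random walks and applications to the Brownian web, arXiv:1508.06919.

\bibitem{FINR02} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar,
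The Brownian web, arXiv:math/0203184 (2002).

\bibitem{FINR04} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar,
The Brownian web: characterization and convergence, \emph{Ann.\ Probab.}
\textbf{32} (2004), 2857--2883.

\bibitem{FS} N.~Freeman and J.~M.~Swart, Weaves, webs and flows,
\emph{Electron.\ J.\ Probab.} \textbf{29} (2024), no.~100, 1--82.

\bibitem{NRS} C.~M.~Newman, K.~Ravishankar and R.~Sun, Convergence of
coalescing nonsimple random walks to the Brownian web,
\emph{Electron.\ J.\ Probab.} \textbf{10} (2005), 21--60.

\bibitem{SSS} E.~Schertzer, R.~Sun and J.~M.~Swart, The Brownian web, the
Brownian net, and their universality, in \emph{Advances in Disordered Systems,
Random Processes and Some Applications}, Cambridge University Press, 2017,
270--368; arXiv:1506.00724.

\bibitem{SS} R.~Sun and J.~M.~Swart, The Brownian net, \emph{Ann.\ Probab.}
\textbf{36} (2008), 1153--1208.

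\bibitem{TW} B.~T\'oth and W.~Werner, The true self-repelling motion,
\emph{Probab.\ Theory Related Fields} \textbf{111} (1998), 375--452.

\end{thebibliography}

\end{document}
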